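\documentclass[11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\def\s{\sigma}
\def\w{\wedge}
\def\D{\Delta}
\def\vol{\mathrm{vol}}
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\T{\mathsf{T}}

\title{Mesons from general Gaiotto--Maldacena backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We study a massive probe flavour in an arbitrary Type IIA
Gaiotto--Maldacena background. We construct the $D6$ embedding, prove that it
preserves eight supercharges, and reduce all its bosonic fluctuations to one
scalar equation on $\mathbb{R}^3$. The masses obey an exact sum rule and an
optimal lower bound given by Bessel zeros. In a finite linear quiver the spectrum
is discrete if the node carrying the flavour has finite coupling, and is a gapless
continuum otherwise. For the Abelian and non-Abelian T-duals of $AdS_5\times S^5$,
every meson has the mass of a $D3/D7$ meson with the same R-spin. This removes a
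discrepancy reported by Itsios, N\'u\~nez and Zoakos.}

\keywords{Holography, linear quivers, non-Abelian T-duality, mesons.}

\begin{document}
\maketitle

\section{Introduction and General Idea}

Holography turns the bound-state problem of a strongly coupled gauge theory into a
wave equation. For quenched quarks the waves live on a probe brane \cite{KK}. The
best known example is the $D7$ brane in $AdS_5\times S^5$, solved by Kruczenski,
Mateos, Myers and Winters (KMMW) \cite{KMMW}.

A much larger family of ${\cal N}=2$ conformal theories, the long linear quivers,
is described by the backgrounds of Gaiotto and Maldacena (GM) \cite{GM}. In Type
IIA these are labelled by a solution of a Laplace equation. The solutions at
infinite gauge couplings were found in \cite{RS}, and Aharony, Berdichevsky and
Berkooz (ABB) gave the boundary conditions for finite couplings \cite{ABB}. The
Abelian and non-Abelian T-duals of $AdS_5\times S^5$ belong to the same family
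\cite{ST,LN}.

Itsios, N\'u\~nez and Zoakos (INZ) computed the mesons of a $D6$ probe in these two
T-dual backgrounds \cite{INZ}. Most of the towers agreed with those of KMMW. Two
towers, those of type I, appeared not to agree, and this was read as an effect of
the duality. The supersymmetry of the embedding and the reason for the partial
agreement were left open.

For general quivers, the spin-two closed string modes have been studied in
\cite{spin2} and supersymmetric observables in \cite{NSZ,BBKLP}. The last of these
papers also uses integrated correlators to constrain the dimensions of mesons made
of massless quarks. We know of no computation of the massive meson spectrum in GM
backgrounds other than the two of \cite{INZ}.

In this work we treat the whole family at once. The idea is to use coordinates in
which the energy of a $D6$ brane is a perfect square, so that the fluctuation
problem can be solved without knowing the background explicitly.

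\medskip
{\it \underline{Summary of the Results}}

Let $V(\s,\eta)$ be the GM potential and $r$ the $AdS$ radius. We show the
following, at the level of the classical probe action.
\begin{enumerate}
\item A $D6$ brane at $\eta=q$, $r\s=m$, with $q$ units of flux, preserves eight
supercharges for every $V$. It describes a quark of mass $m$ at the node $q$.
\item Each solution of
\begin{equation}
-\nabla^2\psi=M^2h(y)\,\psi \quad\text{on }\mathbb{R}^3,\qquad
h=-\frac{1}{4m^2y}\frac{d\s^2}{dy},\qquad y=\frac{4m^2}{\s}\,\partial_\s V(\s,q),
\label{master}
\end{equation}
gives one vector and five scalars of mass $M$. There are no other bosonic modes.
\item If the brane ends at a finite value $\s_*$, the spectrum is discrete. For
each angular momentum $l=0,1,2,\dots$,
\begin{equation}
\sum_{n=0}^\infty\frac{1}{M_{n,l}^2}=\frac{\s_*^2}{4m^2(2l+1)},\qquad\qquad
M_{0,l}>j_{2l,1}\,\frac{m}{\s_*},
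\label{main}
\end{equation}
where $j_{\nu,k}$ is the $k$-th positive zero of $J_\nu$. The constant
$j_{2l,1}$ is optimal.
\item In an ABB background whose node $q$ has infinite coupling, the spectrum of
$M^2$ is $[0,\infty)$.
\item In the two T-dual backgrounds the spectrum is that of KMMW, restricted to
states neutral under a Cartan generator of the dualised $SU(2)$. This includes the
type I modes.
\end{enumerate}

{\it \underline{Plan of the paper}}

Section \ref{sugra} presents the backgrounds and Section \ref{known} recalls the
spectra of \cite{KMMW,INZ}. Section \ref{mesons} finds the embedding and derives
eq.~\eqref{master}. Section \ref{spectrum} obtains the general properties of the
masses. In Section \ref{analysis} we return to the T-dual backgrounds and discuss
a further example, and Section \ref{concl} concludes. The longer calculations are
written out in four appendices.

\section{The Supergravity Solutions}\label{sugra}

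We use units with $2\pi\alpha'=4$, in which $\eta$ counts NS5 branes. A dot denotes
$\s\partial_\s$ and a prime denotes $\partial_\eta$. The potential obeys
$\ddot V+\s^2V''=0$, and we abbreviate
\begin{equation}
X=\dot V,\qquad P=\dot V',\qquad Q=V'',\qquad D=2X+\s^2Q,\qquad \D=DQ+P^2 .
\end{equation}
With $\omega$ the volume form of the unit $S^2$, the background is
\cite{GM,ABB,NRSZ}
\begin{equation}
\begin{aligned}
&ds^2=4f_1\Big(r^2dx_{1,3}^2+\frac{dr^2}{r^2}\Big)+\frac{2f_1Q}{X}(d\s^2+d\eta^2)
+f_3\,ds^2_{S^2}+\frac{4\s^2}{f_1}d\beta^2,\\
&e^{4\Phi}=\frac{4D^3}{QX^2\D^2},\qquad B=f_5\,\omega,\qquad C_1=f_6\,d\beta,\qquad
C_3=f_7\,d\beta\w\omega,\\
&f_1^2=\frac DQ,\quad f_3=\frac{2f_1QX}{\D},\quad f_5=\frac{2XP}{\D}-2\eta,\quad
f_6=\frac{2XP}{D},\quad f_7=-\frac{4X^2Q}{\D}.
\end{aligned}
\label{GMbg}
\end{equation}
The Ramond field strengths are $d_HC$, with $d_H=d-H\w$ and $H=dB$. The metric has
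the right signature where $X>0$ and $Q>0$. Since $\partial_\s X=-\s Q$, the function
$X$ decreases with $\s$. Its value $X(0,\eta)$ is proportional to the rank function
of the quiver.

\subsection*{Finite quivers and the T-dual solutions}

For a quiver with $N_5-1$ nodes, $0<\eta<N_5$ and $X=0$ at both ends of this
interval \cite{RS,ABB}. If nothing else is imposed, all gauge couplings are
infinite. To make the coupling of the node $j$ finite, ABB add a cut $\eta=j$,
$\s\geq\s_j$, on which $X=0$.

The non-Abelian and Abelian T-duals of $AdS_5\times S^5$ have, respectively,
\cite{ST,LN}
\begin{equation}
X\propto\eta\,\Big(1-\frac{\s^2}{\s_*^2}\Big),\qquad\qquad
X\propto 1-\frac{\s^2}{\s_*^2}.
\label{Tduals}
\end{equation}
In both cases $f_1=\s_*$. The $AdS$ radius is therefore given by
$L^2=2\pi\alpha'\s_*$, that is, $\s_*=\sqrt\lambda/2\pi$.

\subsection*{Coordinates adapted to the probe}

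Define
\begin{equation}
z=4r\s e^{i\beta},\qquad y=4r^2X,\qquad \varphi=-\frac{2\eta}{y},
\label{coords}
\end{equation}
and combine $y$ with the $S^2$ into a vector $\vec y\in\mathbb{R}^3$. Let
\begin{equation}
e^{2A}=4f_1r^2,\qquad K=\frac{f_3}{y^2},\qquad \kappa=f_5\,\frac{dy}{y^2},\qquad
E=d\varphi+\kappa .
\end{equation}
Appendix \ref{appA} shows that eq.~\eqref{GMbg} becomes
\begin{equation}
ds^2=e^{2A}dx_{1,3}^2+e^{-2A}|dz|^2+K\,d\vec y^{\,2}+\frac{E^2}{K},\qquad
B=*_3\kappa,\qquad e^{-\Phi}=\frac{e^{-2A}}{\sqrt K},
\label{adapted}
\end{equation}
where $*_3$ is the flat Hodge star on $\mathbb{R}^3$. It also shows that the dual
Ramond potentials can be taken to be
\begin{equation}
C_5=-\vol_4\w c_1,\qquad C_7=\vol_4\w c_3,\qquad
c_1=e^{2A}\frac EK,\qquad c_3=e^{2A}K\,d^3y .
\label{RR}
\end{equation}
This is a metric of intersecting-brane type, like those in the classification of
$\mathrm{Mink}_4\times S^2$ solutions in \cite{MT}. The coordinates $z$, $\varphi$
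and $\vec y$ play the roles of $x^4+ix^5$, $x^6$ and $x^{7,8,9}$ in the
$D4$--$NS5$--$D6$ set-up.

\section{Known Results: the work of KMMW and INZ}\label{known}

In this section squared masses are given in units of
$4u_0^2/L^4=4m^2/\s_*^2$, where $u_0=2\pi\alpha'm$.

The $D7$ modes of \cite{KMMW} carry a radial number $n\geq0$ and a harmonic number
$\ell$ on $S^3$. They transform under $SU(2)_R\times SU(2)_L$, and it is $SU(2)_L$
that is dualised. Their spins and masses are
\begin{equation}
\begin{array}{lcl}
\text{scalars, II, III:} & \big(\tfrac\ell2,\tfrac\ell2\big) & \quad(n+\ell+1)(n+\ell+2),\\[3pt]
\text{I},-: & \big(\tfrac{\ell+1}2,\tfrac{\ell-1}2\big) & \quad(n+\ell)(n+\ell+1),\\[3pt]
\text{I},+: & \big(\tfrac{\ell-1}2,\tfrac{\ell+1}2\big) & \quad(n+\ell+2)(n+\ell+3).
\end{array}
\label{D7}
\end{equation}
The $D6$ modes of \cite{INZ} carry an integer $SU(2)_R$ spin, which we call $j$.
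In both T-dual backgrounds their masses are
\begin{equation}
\begin{array}{ll}
\text{scalars, II, III:} & \quad(n+2j+1)(n+2j+2),\\
\text{I}_1: & \quad(n+2j-1)(n+2j),\\
\text{I}_2: & \quad(n+2j+3)(n+2j+4).
\end{array}
\label{D6}
\end{equation}
The towers I$_1$ and I$_2$ are called $y_1$ and $y_2$ in \cite{INZ}. There the two
lists are compared by setting $\ell=2j$ throughout, and only the first lines then
agree. We come back to this in Section \ref{analysis}.

\section{Mesons in the Gaiotto--Maldacena Backgrounds}\label{mesons}

We consider a $D6$ brane extended along $x^\mu$ and $\vec y$. Its action is
\begin{equation}
S=-T_6\int e^{-\Phi}\sqrt{-\det(g+\cF)}+T_6\int C\w e^{-\cF},\qquad \cF=B+F,
\label{action}
\end{equation}
where the factor $2\pi\alpha'$ has been absorbed in $F=da$. We drop the constant
$T_6$ from now on.

\subsection{The embedding}

Take first fields $z$, $\varphi$ and $F=*_3b$ that depend only on $\vec y$. On the
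brane, define
\begin{equation}
\vec E=\nabla\varphi+\vec\kappa,\qquad \vec f=\vec b+\vec\kappa,\qquad
W=K+\frac{\vec E\cdot\vec f}{K},\qquad
\vec\cB=\vec f-\vec E=\vec b-\nabla\varphi .
\end{equation}
The induced metric along $\vec y$ is
$g_{ij}=K\delta_{ij}+E_iE_j/K+e^{-2A}\partial_{(i}z\,\partial_{j)}\bar z$, and
$\cF_{ij}=\epsilon_{ijk}f_k$. For $3\times3$ matrices,
\begin{equation}
\det(g+\cF)=\det g+g_{ij}f_if_j .
\label{det3}
\end{equation}
For constant $z$ this equals
\begin{equation}
K^3+K\vec E^2+K\vec f^{\,2}+\frac{(\vec E\cdot\vec f)^2}{K}=K\big(W^2+\vec\cB^2\big).
\end{equation}
A gradient of $z$ can only increase eq.~\eqref{det3}. By eq.~\eqref{RR}, the
Wess--Zumino term is $c_3+\cF\w c_1=e^{2A}W\,d^3y$. Hence the energy density obeys
\begin{equation}
{\cal E}\;\geq\; e^{2A}\Big(\sqrt{W^2+\vec\cB^2}-W\Big)\;\geq\;0,
\label{BPS}
\end{equation}
and the first inequality is an equality for constant $z$. This is a curved-space
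version of the BIon bound \cite{BIon}.

The energy vanishes when $z$ is constant and the Bogomolny equation
$\vec b=\nabla\varphi$ holds. Any such configuration solves the equations of motion.
We prove in Appendix \ref{appB} that it also satisfies the kappa-symmetry condition
for eight supercharges.

The solution that concerns us is the Dirac monopole,
\begin{equation}
z=4m,\qquad\varphi=-\frac{2q}{y},\qquad F=2q\,\omega
\qquad\Longleftrightarrow\qquad r\s=m,\quad\beta=0,\quad\eta=q .
\label{emb}
\end{equation}
Flux quantisation makes $q$ an integer. A fundamental string stretched along the
$z$-plane has tension $1/4$, so $m$ is the quark mass. In the backgrounds
\eqref{Tduals} this is the embedding of \cite{INZ}.

Our assumptions on the background are the following. The potential is smooth, with
$X>0$ and $Q>0$, near the segment $\eta=q$, $0<\s<\s_*$. The limit $X(0,q)$ is
finite. Either $\s_*=\infty$, or $\s_*$ is finite and $X(\s_*,q)=0$.

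Along the brane,
\begin{equation}
y=\frac{4m^2X(\s,q)}{\s^2},\qquad \frac{dy}{y}=-\frac DX\frac{d\s}{\s}.
\label{ysigma}
\end{equation}
So $y$ decreases monotonically from $\infty$ to $0$ as $\s$ runs from $0$ to $\s_*$,
and $\vec y$ covers $\mathbb{R}^3\setminus\{0\}$ exactly once.

\subsection{The fluctuations}

Now let all fields depend on $x^\mu$ and $\vec y$. We expand eq.~\eqref{action}
around eq.~\eqref{emb} in Appendix \ref{appC}. There is no linear term, and the
quadratic term is
\begin{equation}
\begin{aligned}
-{\cal L}_2={}&\frac h4F_{\mu\nu}F^{\mu\nu}+\frac12F_{\mu i}F^\mu{}_i
+\frac h2\,\partial_\mu\delta z\,\partial^\mu\delta\bar z+\frac12|\nabla\delta z|^2\\
&+\frac12\partial_\mu\delta\varphi\,\partial^\mu\delta\varphi
+\frac1{2h}\big(\nabla\times\delta\vec a-\nabla\delta\varphi\big)^2 .
\end{aligned}
\label{L2}
\end{equation}
The measure is $d^4x\,d^3y$, all indices are contracted with flat metrics, and
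$h=e^{-2A}W$ is evaluated on the embedding.

On the embedding, $E=f=(2XP/\D)\,dy/y^2$. Using $f_3^2=4DQX^2/\D^2$, we find
$y^2W=4X^2/(\D f_3)=2X/(f_1Q)$. Together with eq.~\eqref{ysigma} this gives
\begin{equation}
y^2h=\frac{\s^2X}{2m^2D},\qquad\text{that is,}\qquad
y\,h\,dy=-\frac{d\s^2}{4m^2}.
\label{h}
\end{equation}
The background thus enters only through the profile $X(\s,q)$.

\subsection{Solving the equations}

We first specify the admissible modes. Let ${\cal H}=L^2(\mathbb{R}^3,h\,d^3y)$,
with norm $\|\cdot\|$. Let $\dot H^1$ be the completion of $C_c^\infty(\mathbb{R}^3)$
in the norm $(\int|\nabla\psi|^2)^{1/2}$. Denote by
\begin{equation}
\T=-h^{-1}\nabla^2
\end{equation}
the self-adjoint operator on ${\cal H}$ defined by the form $\int|\nabla\psi|^2$ on
$\dot H^1\cap{\cal H}$. These are the modes with finite kinetic and gradient energy
that have no source at infinity. The operator $\T$ is non-negative and has no
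kernel.

\medskip
\noindent\underline{Scalars and vectors:}
The two real components of $\delta z$ have mass operator $\T$, as one reads from
eq.~\eqref{L2}. Next choose the gauge $\nabla\cdot\delta\vec a=0$. The cross term in
$F_{\mu i}F^\mu{}_i$ then integrates to zero, and $a_\mu$ is a Proca field with mass
operator $\T$.

\medskip
\noindent\underline{The coupled sector:}
There remain $\delta\varphi$ and the transverse $\delta\vec a$. Both must be square
integrable in order to have finite kinetic energy. By the Helmholtz decomposition
there is a unique $\vec\chi\in(\dot H^1)^3$ with
\begin{equation}
\delta\varphi=\nabla\cdot\vec\chi,\qquad \delta\vec a=\nabla\times\vec\chi .
\end{equation}
It satisfies
\begin{equation}
\int\big(\delta\varphi^2+\delta\vec a^{\,2}\big)=\sum_{k=1}^3\int|\nabla\chi_k|^2,\qquad
\nabla\times\delta\vec a-\nabla\delta\varphi=-\nabla^2\vec\chi=h\,\T\vec\chi .
\end{equation}
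The map $\T^{1/2}$ is an isometry from a dense subspace of $\dot H^1$ onto a dense
subspace of ${\cal H}$, so it extends to a unitary map. In terms of
$\vec S=\T^{1/2}\vec\chi$, the Lagrangian of this sector is
\begin{equation}
-\frac12\sum_{k=1}^3\Big(\langle\partial_\mu S_k,\partial^\mu S_k\rangle
+\|\T^{1/2}S_k\|^2\Big).
\end{equation}
These are three more scalars with mass operator $\T$. They form a triplet of
$SU(2)_R$.

\medskip
All the changes of variables above are invertible, so we have found every mode. An
eigenfunction of $\T$ with angular momentum $l$ gives a vector and two scalars of
R-spin $l$. It also gives scalars with R-spins in $l\otimes1$. Together they are the
bosons of a long massive ${\cal N}=2$ vector multiplet, tensored with spin $l$. This
proves the statement around eq.~\eqref{master}. The analogous degeneracies for flat
$Dp/Dq$ intersections are discussed in \cite{KMMW,DpDq}.

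\section{The Spectrum of Masses}\label{spectrum}

Set $\psi=y^{-1/2}\,v(\tau)\,Y_{l}(S^2)$, with $\tau=\log y$ and $Y_l$ a spherical
harmonic. Eq.~\eqref{master} becomes
\begin{equation}
-\partial_\tau^2v+\big(l+\tfrac12\big)^2v=M^2\,y^2h\,v .
\label{radial}
\end{equation}
The operator on the left, acting on functions that decay at both ends, has the
Green function $e^{-(l+1/2)|\tau-\tau'|}/(2l+1)$.

\subsection{A sum rule}

Let $\s_*$ be finite, and define
\begin{equation}
s=\frac{\s^2}{\s_*^2}\in(0,1),\qquad \Lambda=\frac{\s_*^2M^2}{4m^2}.
\end{equation}
By eq.~\eqref{h}, $y^2h\,|d\tau|=(\s_*^2/4m^2)\,ds$. So the numbers $1/\Lambda$ are
the eigenvalues of the integral operator on $L^2(0,1)$ with kernel
\begin{equation}
G_l(s,s')=\frac1{2l+1}\Big(\frac{y_<}{y_>}\Big)^{l+1/2},
\label{kernel}
\end{equation}
where $y_<$ and $y_>$ are the smaller and the larger of $y(s)$ and $y(s')$. The
equivalent differential equation is
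\begin{equation}
-\partial_s(p\,\partial_sv)+\frac{(l+\frac12)^2}{p}\,v=\Lambda v,\qquad
p=-\frac{ds}{d\tau}=\frac{2sX}{D}.
\label{sl}
\end{equation}

The kernel factorises. Put $g(t)=e^{-(l+1/2)t}$ for $t>0$ and $g(t)=0$ otherwise.
Then
\begin{equation}
G_l(s,s')=\int_{-\infty}^{\infty} g(\tau(s)-t)\,g(\tau(s')-t)\,dt .
\end{equation}
So $G_l=\Gamma\Gamma^\dagger$, where $\Gamma$ has kernel $g(\tau(s)-t)$. The squared
Hilbert--Schmidt norm of $\Gamma$ is $\int_0^1ds\int g^2\,dt=1/(2l+1)$. It follows
that $G_l$ is trace class, that the spectrum is discrete, and that
\begin{equation}
\sum_{n=0}^\infty\frac1{\Lambda_{n,l}}=\frac1{2l+1}.
\label{sumrule}
\end{equation}
This is the first relation in eq.~\eqref{main}.

The trace computed here is the one behind Bargmann's bound \cite{Bargmann} and
Engman's formula for surfaces of revolution \cite{Engman}. What is special in our
problem is that $y\,h\,dy$ is the differential of $\s^2$. For this reason the shape
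of $X$ drops out of the sum.

\subsection{The mass gap}

The sum rule already implies $\Lambda_{0,l}>2l+1$. We can do better by using the
positivity of the metric. Since $X$ is strictly decreasing, for $s<s'$ we have
\begin{equation}
\frac{y(s')}{y(s)}=\frac{s}{s'}\,\frac{X(s')}{X(s)}<\frac s{s'} .
\end{equation}
Therefore, off the diagonal,
\begin{equation}
0<G_l(s,s')<\bar G_l(s,s')\equiv\frac1{2l+1}\Big(\frac{s_<}{s_>}\Big)^{l+1/2}.
\end{equation}
Let $v$ be the normalised top eigenfunction of $G_l$. Then
\begin{equation}
\frac1{\Lambda_{0,l}}\leq\langle|v|,G_l|v|\rangle<\langle|v|,\bar G_l|v|\rangle
\leq\|\bar G_l\| .
\end{equation}

The eigenfunctions of $\bar G_l$ solve eq.~\eqref{sl} with $p=s$. They are regular at
$s=0$ and obey $\partial_sv+(l+\frac12)v=0$ at $s=1$. Thus
$v=J_{2l+1}(2\sqrt{\Lambda s})$, and the identity $xJ_\nu'+\nu J_\nu=xJ_{\nu-1}$
turns the boundary condition into $J_{2l}(2\sqrt\Lambda)=0$. So
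$\|\bar G_l\|=4/j_{2l,1}^2$, which proves the inequality in eq.~\eqref{main}. In
particular, no meson is lighter than $2.40\,m/\s_*$.

To see that the bound is optimal, consider the exact solution
\begin{equation}
V=\eta\log\s-\frac\epsilon k\,I_0(k\s)\sin k\eta,\qquad k=\frac\pi{2q},\qquad
\epsilon=\frac{q}{\s_*I_1(k\s_*)} .
\end{equation}
It has $Q=\epsilon k\,I_0(k\s)\sin k\eta>0$ near $\eta=q$, and
\begin{equation}
X(\s,q)=q\,\Big[1-\frac{\s I_1(k\s)}{\s_*I_1(k\s_*)}\Big],
\end{equation}
so it meets our assumptions. As $\s_*/q\to\infty$, the bracket tends to $1$ for every
$s<1$. Then $G_l\to\bar G_l$ pointwise, and by dominated convergence also in
Hilbert--Schmidt norm. Hence every eigenvalue converges,
\begin{equation}
\frac{\s_*M_{n,l}}{m}\;\longrightarrow\; j_{2l,n+1}.
\label{bessel}
\end{equation}
Appendix \ref{appD} shows that the same limit is reached by finite quivers with ABB
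boundary conditions. For $l=0$, eq.~\eqref{bessel} is the vector meson spectrum of
the hard-wall model \cite{EKSS}.

\subsection{Nodes at infinite coupling}

Consider an ABB background. If the node $q$ has finite coupling, the brane ends at
the tip of the cut. Then $\s_*=\s_q$, and the results above apply.

If the node has infinite coupling there is no cut at $\eta=q$, and $\s_*=\infty$. Let
$\eta_-<q<\eta_+$ be the nearest cuts or ends of the interval, and set
$k=\pi/(\eta_+-\eta_-)$. At large $\s$ the function $X$ is bounded and vanishes at
$\eta_\pm$, so
\begin{equation}
X=\sum_{n\geq1}x_n\,\s K_1(nk\s)\,\sin nk(\eta-\eta_-).
\end{equation}
The coefficient $x_1$ is positive because $X$ is. Hence $D/X=k\s+O(1)$, and
\begin{equation}
\varrho\equiv y^2h=\frac{\s}{2m^2k}\big(1+O(1/\s)\big).
\end{equation}
These expansions can be differentiated term by term.

Make the Liouville transformation $d\xi=-\sqrt\varrho\,d\tau$,
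$\tilde v=\varrho^{1/4}v$. Then $\xi$ grows like $\s^{3/2}$, and eq.~\eqref{radial}
reads
\begin{equation}
-\partial_\xi^2\tilde v+U\tilde v=M^2\tilde v,\qquad
U=\frac{(l+\frac12)^2}{\varrho}+\varrho^{-1/4}\partial_\xi^2\varrho^{1/4}
=O(\xi^{-2/3}).
\end{equation}
The potential vanishes as $\xi\to\infty$, so by Weyl's theorem the essential spectrum
contains $[0,\infty)$. Since $\T\geq0$, the spectrum is exactly $[0,\infty)$, for
every $l$.

Geometrically, the brane runs down the throat of the coincident NS5 branes and
reaches $r=0$. The dilaton grows along that throat, so this result holds at leading
order in large rank.

\section{Analysis of the Results}\label{analysis}

\subsection*{The T-dual backgrounds}

Both profiles in eq.~\eqref{Tduals} have $X(\s,q)\propto1-s$, and the normalisation
of $X$ drops out of eq.~\eqref{kernel}. This explains why the two backgrounds have
the same mesons. Here $p=s(1-s)$, so eq.~\eqref{sl} is the associated Legendre
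equation. Its solutions are
\begin{equation}
v=P^{2l+1}_{n+2l+1}(1-2s),\qquad \Lambda_{n,l}=(n+2l+1)(n+2l+2).
\label{legendre}
\end{equation}
The sum \eqref{sumrule} telescopes to the predicted value.

A scalar of the triplet with total R-spin $j$ has $l=j-1$, $j$ or $j+1$. Inserting
these values in eq.~\eqref{legendre} gives the towers I$_1$, III and I$_2$ of
eq.~\eqref{D6}. Our general formula therefore reproduces the masses that \cite{INZ}
found by solving each equation separately.

To compare with the $D7$ brane one must match R-spins. By eq.~\eqref{D7}, the type I
modes of R-spin $j$ have $\ell=2j\pm1$ and not $\ell=2j$. The correct dictionary is
\begin{equation}
\begin{array}{c|c|c|c|c}
D6 & l & D7 & \ell & \Lambda\ \text{on both branes}\\ \hline
\text{scalars, II, III} & j & \text{scalars, II, III} & 2j & (n+2j+1)(n+2j+2)\\
\text{I}_1 & j-1 & \text{I},- & 2j-1 & (n+2j-1)(n+2j)\\
\text{I}_2 & j+1 & \text{I},+ & 2j+1 & (n+2j+3)(n+2j+4)
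\end{array}
\end{equation}
The masses agree level by level.\footnote{In \cite{INZ} the I$,-$ tower of KMMW is
quoted as $(n+\ell)(n+\ell+2)$. The hypergeometric solution written there terminates
at $(n+\ell)(n+\ell+1)$, as in \cite{KMMW}. Also, \cite{INZ} discards the modes with
$l=0$, using a norm different from the one defined by the kinetic terms. These modes
have finite norm in ${\cal H}$, and we keep them.}
So do the operator dimensions quoted in \cite{INZ}, since $\ell+1=2j$ for I$,-$ and
$\ell+5=2j+6$ for I$,+$.

In every row, $l$ equals the $SU(2)_L$ spin of the $D7$ mode. The $D6$ brane thus
carries one state from each $SU(2)_L$ multiplet of integer spin. Equivalently, it
carries the $D7$ states of zero $SU(2)_L$ weight. The meson masses give no evidence
that either duality changes the dynamics of the states that the probe retains.

\subsection*{A node with a different spectrum}

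The individual masses do depend on the quiver. Introduce oblate spheroidal
coordinates,
\begin{equation}
\s=\s_*\sqrt{(1+t^2)(1-c^2)},\qquad \eta-q=\s_*\,t\,c,\qquad
t\in\mathbb{R},\quad 0<c\leq1 .
\end{equation}
In these coordinates the equation for $X$ is
$[(1+t^2)\partial_t^2+(1-c^2)\partial_c^2]X=0$. It is solved by $X=Nc$, the classical
stream function for flow through a circular hole. This solution has constant rank
and a single cut at $\eta=q$. On the brane, $X=N\sqrt{1-s}$.

For $l=0$ we can bracket the gap. From eq.~\eqref{kernel},
\begin{equation}
\mathrm{Tr}\,G_0^2=2\int_{s<s'}\frac{y(s')}{y(s)}\,ds\,ds'
=\frac83\int_0^1\Big(\frac{2u^2}{1+u}-u^3\Big)du=\frac{16\log2-10}{3},
\end{equation}
where $u=\sqrt{1-s'}$. This trace exceeds $\Lambda_{0,0}^{-2}$. In the other
direction, the trial function $\psi=s$ gives
\begin{equation}
\Lambda_{0,0}\leq\frac{\int_0^1 y\,p\,ds}{\int_0^1 y\,s^2\,ds}
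=\frac{\pi-8/3}{4/15}.
\end{equation}
Hence $1.65<\Lambda_{0,0}<1.79$. This lies strictly between the universal bound
$j_{0,1}^2/4\approx1.45$ and the $D3/D7$ value $2$.

\subsection*{The meaning of $\s_*$}

A string on $AdS_2$, at a fixed point of the internal space, has renormalised action
$-2\pi f_1$, and $f_1^2=\s^2+2X/Q$. In the examples above $f_1=\s_*$ at the end of
the brane. It is natural to identify the string placed there with the circular
Wilson loop ${\cal W}_q$ of the node $q$. With this interpretation, on which nothing
above depends, the sum rule reads
\begin{equation}
\sum_{n=0}^\infty\frac{m^2}{M_{n,l}^2}
=\frac{\big(\log\langle{\cal W}_q\rangle\big)^2}{16\pi^2\,(2l+1)} .
\end{equation}
It then relates unprotected masses to a quantity accessible to localisation
\cite{NSZ,BBKLP}.

\section{Conclusions and Future Directions}\label{concl}

The bosonic mesons of a massive probe flavour in any Type IIA GM background are
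governed by eq.~\eqref{master}. When the spectrum is discrete it obeys the sum rule
and the optimal bound of eq.~\eqref{main}. The T-duals of $AdS_5\times S^5$ are the
special case in which the profile is $1-s$, and their masses are those of KMMW.

We have worked with the classical action of a single brane. The fermionic masses
are fixed by the supersymmetry proved in Appendix \ref{appB}, but we have not
derived them from the fermionic action.

Two questions seem worth pursuing. The $D7$ states of non-zero $SU(2)_L$ weight are
absent from a single $D6$ brane, and strings joining branes with different $q$ are
natural candidates for them. It would also be interesting to see how finite rank
modifies the continuum found at infinite coupling.

\appendix

\section{The background in adapted coordinates}\label{appA}

\subsubsection*{The Neveu--Schwarz sector}

Let $\theta=2X\,dr/r-\s Q\,d\s$. From eq.~\eqref{coords},
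\begin{equation}
X\frac{dy}y=\theta+P\,d\eta,\qquad E=\frac2{y\D}\big(P\theta-DQ\,d\eta\big).
\end{equation}
Using $\D=DQ+P^2$ and $f_1^2=D/Q$, we obtain
\begin{equation}
\begin{aligned}
K\,dy^2+\frac{E^2}K&=\frac{2f_1}{X}\Big(\frac{\theta^2}D+Q\,d\eta^2\Big),\\
e^{-2A}|dz|^2&=\frac{4f_1\s^2Q}{D}
\Big[\Big(\frac{dr}r+\frac{d\s}\s\Big)^2+d\beta^2\Big].
\end{aligned}
\end{equation}
In the sum the $dr\,d\s$ terms cancel, and we recover the metric \eqref{GMbg}. The
expression for $B$ follows from $*_3dy=y^2\omega$. Finally,
$e^{-4A}/K=X^2/(f_1^2f_3)$, whose square is $QX^2\D^2/(4D^3)=e^{-4\Phi}$.

\subsubsection*{The Ramond sector}

On the $(\s,\eta)$ plane set $*d\s=d\eta$ and $*d\eta=-d\s$. The Laplace equation
gives
\begin{equation}
dX=-\s Q\,d\s+P\,d\eta,\qquad *dP=-\s\,dQ,\qquad *dD=\s\,dP-2P\,d\s .
\label{ids}
\end{equation}
The fluxes are $F_2=df_6\w d\beta$ and $F_4=(df_7-f_6\,df_5)\w d\beta\w\omega$.
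Direct differentiation gives
\begin{equation}
df_7-f_6\,df_5=-\frac{4X}{D\D}\Big[Q\,(D\,dX-X\,dD)-XP\,dP-\s Q\D\,d\s\Big].
\end{equation}
With eq.~\eqref{ids} we then find
\begin{equation}
*(df_7-f_6\,df_5)=\frac{4\s XQ^2}{D\D}\,\Theta,\qquad *df_6=-\frac{2\s}{D^2}\,\Pi,
\end{equation}
where
\begin{equation}
\begin{aligned}
\Theta&=d\Big(\frac{XP}Q\Big)+2\s P\,d\s+2D\,d\eta
=X\,d\Big(\frac PQ\Big)+\s P\,d\s+\Big(D+\frac\D Q\Big)d\eta,\\
\Pi&=X\,(P\,dP+D\,dQ)+PQ\,(\s P\,d\s+D\,d\eta).
\end{aligned}
\end{equation}

Let $\vol_5=r^3\,\vol_4\w dr$. We fix the ten-dimensional orientation so that, for a
one-form $\alpha$ on the $(\s,\eta)$ plane,
\begin{equation}
\star(\alpha\w d\beta)=-\frac{16f_1^3f_3}{\s}\,\vol_5\w*\alpha\w\omega,\qquad
\star(\alpha\w d\beta\w\omega)=-\frac{16f_1^3}{\s f_3}\,\vol_5\w*\alpha .
\end{equation}
The dual fluxes are then
\begin{equation}
F_6=-\star F_4=32\,\vol_5\w\Theta,\qquad
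F_8=\star F_2=\frac{64X}{Q\D}\,\vol_5\w\Pi\w\omega .
\label{F68}
\end{equation}

We now check that eq.~\eqref{RR} reproduces them. In the original coordinates,
\begin{equation}
\begin{aligned}
&c_1=16r^4\Big(\frac PQ\,\theta-D\,d\eta\Big)
=\frac{8XP}Q\,d(r^4)-16r^4\,(\s P\,d\s+D\,d\eta),\\
&c_3+B\w c_1=(\gamma-2\eta\,c_1)\w\omega,\qquad
\gamma=32r^4\frac XQ\,\theta=\frac{16X^2}Q\,d(r^4)-32r^4\s X\,d\s .
\end{aligned}
\label{c1c3}
\end{equation}
The form $\s P\,d\s+D\,d\eta$ is closed. So $dc_1=-8\,d(r^4)\w\Theta$, which gives
$dC_5=F_6$. Next,
\begin{equation}
\begin{aligned}
dc_3+H\w c_1&=\Big[d\gamma-2\,d\eta\w c_1-\frac{2XP}\D\,dc_1\Big]\w\omega\\
&=16\,d(r^4)\w\Big[\frac{XP}\D\,\Theta-\frac{XP}Q\,d\eta+\frac{X^2}{Q^2}\,dQ\Big]\w\omega
=\frac{16X}{Q\D}\,d(r^4)\w\Pi\w\omega .
\end{aligned}
\end{equation}
This gives $dC_7-H\w C_5=F_8$.

\section{Supersymmetry of the embedding}\label{appB}

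We use two published results. Let $e^1,\dots,e^6$ be an orthonormal frame of the
internal space, write $e^{12}=e^1\w e^2$ and so on, and define the pure spinors
\begin{equation}
\Psi_+=(e^1+ie^2)\w(e^5+ie^6)\w e^{-ie^{34}},\qquad
\Psi_-=i\,(e^3+ie^4)\w e^{-i(e^{12}+e^{56})}.
\end{equation}
First, the associated spinors give four unbroken supercharges if
\begin{equation}
\begin{gathered}
d_H\big(e^{3A-\Phi}\Psi_+\big)=0,\qquad
d_H\big(e^{2A-\Phi}\,\mathrm{Im}\Psi_-\big)=0,\\
\vol_4\w d_H\big(e^{4A-\Phi}\,\mathrm{Re}\Psi_-\big)=F_6+F_8 .
\end{gathered}
\label{pure}
\end{equation}
This is the result of \cite{GMPT}, in the form of eqs.~(3.3) and (3.11) of \cite{MT},
with a constant factor absorbed in $\Psi_-$. Second, a spacetime-filling brane
satisfies the kappa-symmetry condition for these supercharges if and only if the top
component of $\mathrm{Re}\Psi_-\w e^{-\cF}$ on its internal cycle equals
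$\sqrt{\det(g+\cF)}$. This is eq.~(3.17) of \cite{MS}, where $\cF$ has the opposite
sign.

Choose
\begin{equation}
e^i=\sqrt K\,dy^i\quad(i=1,2,3),\qquad e^4=\frac{E}{\sqrt K},\qquad
e^5+ie^6=e^{-A}dz .
\end{equation}
Write $\zeta=y^1+iy^2$ and $\vol_z=\frac i2dz\w d\bar z$, and recall that
$d_H=e^B\,d\,e^{-B}$. From $B=*_3\kappa$ we have
\begin{equation}
d\zeta\w(B+i\,dy^3\w\kappa)=0,\qquad B\w dy^3=dy^1\w dy^2\w\kappa .
\end{equation}
With the closed form $\Upsilon=dy^3+dy^1\w dy^2\w d\varphi$, these identities give
\begin{equation}
\begin{aligned}
e^{-B}\,e^{3A-\Phi}\Psi_+&=d\zeta\w dz\w e^{-i\,dy^3\w d\varphi},\\
e^{-B}\,e^{2A-\Phi}\,\mathrm{Im}\Psi_-&=\Upsilon+\vol_z\w e^{-4A}\,(c_1-c_3-B\w c_1),\\
e^{4A-\Phi}\,\mathrm{Re}\Psi_-&=c_3-c_1+\vol_z\w e^B\,\Upsilon .
\end{aligned}
\label{spinors}
\end{equation}

The first line is closed. In the second line we may work modulo $dz$ and $d\bar z$,
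so that $\theta=-D\,d\s/\s$. Since $e^{-4A}=Q/(16r^4D)$, eq.~\eqref{c1c3} gives
\begin{equation}
e^{-4A}c_1=-dV',\qquad e^{-4A}(c_3+B\w c_1)=-2\,d(V-\eta V')\w\omega .
\end{equation}
Both forms are closed, and hence so is the second line. The third condition in
eq.~\eqref{pure} reduces to $\vol_4\w d_H(c_3-c_1)=F_6+F_8$, which was proved in
Appendix \ref{appA}.

On a brane with constant $z$, the last line of eq.~\eqref{spinors} pulls back to
$c_3-c_1$. The kappa-symmetry condition is then ${\cal E}=0$ in eq.~\eqref{BPS}, and
it holds when $\vec\cB=0$. This condition does not refer to the choice of the $y^3$
axis. Rotating that axis sweeps out the $SU(2)_R$ doublet of supercharges, so all
eight are preserved.

\section{Quadratic Lagrangian of the fluctuations}\label{appC}

Consider first the Wess--Zumino term. The potentials $C_5$ and $C_7$ contain
$\vol_4$, so their contribution has no $x$-derivatives and remains $e^{2A}W$. The
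terms with $C_1$ and $C_3$ must take their four $x$-legs from fluctuations. The
factor $d\beta$ supplies at most one leg and each $\cF$ at most two, so these terms
are at least cubic.

For the Born--Infeld term, write ${\cal M}=g+\cF$. To the order needed,
\begin{equation}
\begin{aligned}
{\cal M}_{\mu\nu}&=e^{2A}\eta_{\mu\nu}+F_{\mu\nu}
+e^{-2A}\partial_{(\mu}z\,\partial_{\nu)}\bar z
+K^{-1}\partial_\mu\varphi\,\partial_\nu\varphi,\\
{\cal M}_{\mu i}&=K^{-1}E_i\,\partial_\mu\varphi+F_{\mu i},\qquad
{\cal M}_{i\mu}=K^{-1}E_i\,\partial_\mu\varphi-F_{\mu i}.
\end{aligned}
\end{equation}
The block $N_{ij}={\cal M}_{ij}$ is the matrix of eq.~\eqref{det3}, and
\begin{equation}
\det{\cal M}=\det N\,\det\big({\cal M}_{\mu\nu}-{\cal M}_{\mu i}N^{ij}{\cal M}_{j\nu}\big).
\end{equation}
On the embedding, $\vec f=\vec E$ and $W=K+\vec E^2/K$. There,
\begin{equation}
N^{ij}=\frac1W\Big(\delta_{ij}-\frac{\epsilon_{ijk}E_k}{K}\Big),\qquad
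e^{4A-\Phi}\sqrt{\det N}=e^{2A}W .
\label{Ninv}
\end{equation}

The terms without $x$-derivatives give the energy density ${\cal E}$. Expanding
eq.~\eqref{BPS}, and using eq.~\eqref{Ninv} for the gradient of $z$, we find
\begin{equation}
{\cal E}=\frac{e^{2A}}{2W}\,\vec\cB^2+\frac12|\nabla\delta z|^2+\dots,\qquad
\vec\cB=\nabla\times\delta\vec a-\nabla\delta\varphi .
\end{equation}

The terms with $x$-derivatives are already quadratic, so their coefficients are
evaluated on the embedding. The antisymmetric part of $N^{ij}$ drops out of the
trace, and
\begin{equation}
\eta^{\mu\nu}\Big(\frac{\partial_\mu\varphi\,\partial_\nu\varphi}{K}
-{\cal M}_{\mu i}N^{ij}{\cal M}_{j\nu}\Big)
=\Big(\frac1K-\frac{\vec E^2}{K^2W}\Big)(\partial\varphi)^2+\frac{F_{\mu i}F^\mu{}_i}{W}
=\frac{(\partial\varphi)^2+F_{\mu i}F^\mu{}_i}{W}.
\end{equation}
Their contribution to $-{\cal L}$ is therefore
\begin{equation}
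e^{2A}W\Big[\frac{e^{-4A}}4F_{\mu\nu}F^{\mu\nu}
+\frac{e^{-4A}}2\,\partial_\mu z\,\partial^\mu\bar z
+\frac{e^{-2A}}{2W}\big((\partial\varphi)^2+F_{\mu i}F^\mu{}_i\big)\Big].
\end{equation}
Adding ${\cal E}$ and setting $h=e^{-2A}W$ gives eq.~\eqref{L2}.

\section{Quivers that approach the bound}\label{appD}

Take the rank function $R(\eta)=\min(\eta,N_5-\eta)$, up to a constant factor, with a
single cut at $\eta=q$, $\s\geq\s_*$. Let $X$ be a solution of the ABB boundary
problem with these data. Its existence is the only input we assume here. It obeys
${\cal D}X=0$, where
${\cal D}=\partial_\s^2-\s^{-1}\partial_\s+\partial_\eta^2$.

The solution without the cut is
\begin{equation}
X_0(\s,\eta)=\frac12\int_{-\infty}^\infty
\frac{\s^2R(\eta')\,d\eta'}{[\s^2+(\eta-\eta')^2]^{3/2}},
\end{equation}
with $R$ extended to an odd periodic function. Replacing $R(\eta')$ by $\eta'$ in
this integral gives $\eta$, and $R(\eta')=\eta'$ for $|\eta'|<N_5/2$. Hence
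$X_0(\s,q)=q+O(\s^2/N_5)$ for $q<N_5/4$.

The maximum principle gives $0\leq X_0\leq\eta$. It then also gives
$0\leq X_0-X\leq q$, because this difference vanishes on all boundaries except the
cut.

Now fix an integer $n\geq1$ and put $d=\s_*/2n$. On the rectangle $\s<\s_*$,
$0<\eta<d$, consider
\begin{equation}
Z=q\,\Big[\Big(\frac\s{\s_*}\Big)^{2n}+\frac{2\eta}d-\frac{\eta^2}{d^2}\Big],\qquad
{\cal D}Z\leq\frac{q}{\s_*^2}\big[4n(n-1)-8n^2\big]<0 .
\end{equation}
We have $Z\geq X_0-X$ on the boundary of the rectangle, and therefore inside it. For
$q<d<N_5$ this implies
\begin{equation}
0\leq\frac{X_0(\s,q)-X(\s,q)}{q}\leq s^{n}+\frac{4nq}{\s_*}.
\end{equation}
Take $N_5\to\infty$, then $\s_*/q\to\infty$, and finally $n\to\infty$. We obtain
$X(\s,q)/q\to1$ for every $s<1$. As in Section \ref{spectrum}, eq.~\eqref{bessel}
follows.

\end{document}
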